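# Fiber-optical analogue of the event horizon: the Hawking spectrum of a soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the scattering of light by a sech² soliton exactly, with both horizons present, for polynomial or Sellmeier dispersion of any order. For long solitons we derive the Hawking spectrum with error bounds and show how it departs from the linear-profile Planck law and from first-order perturbation theory.

## A Theory

In this section we calculate the Hawking radiation of an entire pulse. Philbin *et al.* [1] obtained a Planck spectrum by replacing the pulse with a single horizon of linear profile. Near-horizon methods have since been refined [2], and exact solutions are known for special monotonic profiles [3]. For the soliton there are numerical spectra [4] and results of first order in the pulse amplitude [5]. The recent analysis of Ref. [6] also treats pair creation to first order, and finds a thermal tail set by the Fourier transform of the pulse. A fully analytic treatment of a realistic pulse with both horizons has been regarded as generally intractable [7].

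We give such a treatment. After reducing the wave equation to a difference equation in frequency, we obtain the exact scattering matrix, Eq. (A13). We then determine the emission of long solitons to all orders in the Kerr effect, first away from the group-velocity horizon, Eq. (A18), and then at the horizon, Eq. (A30). As in Ref. [1], the fiber is lossless, the pulse is a rigid background, and the scattering is stationary.

### A.1 Wave equation and modes

For a pulse of velocity $u$ we use the coordinates $\tau=t-z/u$ and $\zeta=z/u$. The vector potential of the probe obeys [1]

$$
(\partial_\zeta-\partial_\tau)^2A=\frac{u^2}{c^2}\,\partial_\tau\big[n_0^2(i\partial_\tau)+\chi\big]\partial_\tau A,\qquad \chi=\chi_0\,\mathrm{sech}^2\frac{\tau}{T}. \tag{A1}
$$

We abbreviate $g=\chi_0T^2$ and $h=2/T$. For waves proportional to $e^{-i\omega'\zeta}$ with $\omega'\neq0$, the field $E=-\partial_\tau A$ responds to the polarization $P=\chi E$ through the operator $V(i\partial_\tau)$, where

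$$
\frac1{V(\omega)}=\frac{c^2}{u^2}\Big(1-\frac{\omega'}{\omega}\Big)^2-n_0^2(\omega). \tag{A2}
$$

We assume that $V$ is a real rational function with simple poles,

$$
V(\omega)=V_\infty+\sum_p\frac{r_p}{\omega-\omega_p}, \tag{A3}
$$

and that either $V=O(\omega^{-2})$ at infinity or $0<\chi_0V_\infty<1$. Every non-constant even polynomial $n_0^2$ gives the first case. A Sellmeier formula with any number of resonances gives the second, provided $\chi_0<c^2/u^2-1$.

The $\omega_p$ are the laboratory frequencies that share the co-moving frequency $\omega'$. They include the counter-propagating and the evanescent waves. The wave equation becomes the system

$$
i\partial_\tau\psi_p=\omega_p\psi_p+r_pP,\qquad E=V_\infty P+\sum_p\psi_p,\qquad P=\chi E. \tag{A4}
$$

It conserves the norm flux $-\sum_p\psi_{\bar p}^*\psi_p/r_p$, where $\bar p$ labels the root $\omega_p^*$. The norm of a propagating wave has the sign of $\omega_p$. Such a wave therefore travels towards increasing $\tau$ if $\omega_pr_p<0$. We call these roots, together with those in the lower half plane, *forward*. The other roots are *backward* and form the set $\mathcal B$.

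Consider the bounded solution whose only incident wave is $e^{-i\omega_j\tau}$. By Eq. (A4), the outgoing wave $l$ has the amplitude $\delta_{lj}\mp ir_lM_{lj}$, with the upper sign for forward waves, where

$$
M_{lj}=\int e^{i\omega_l\tau}P\,d\tau. \tag{A5}
$$

Normalizing the waves to unit flux gives the scattering matrix $S$. For incident vacuum, the number of photons emitted into mode $l$ per unit time and per interval $d\omega'/2\pi$ is [4]

$$
N_l=\sum_{j:\ \omega_j\omega_l<0}|S_{lj}|^2,\qquad |S_{lj}|^2=|r_jr_l|\,|M_{lj}|^2\quad(l\ne j), \tag{A6}
$$

where the sum runs over real roots.

### A.2 Difference equation

Multiplication by $4\cosh^2(\tau/T)=e^{h\tau}+2+e^{-h\tau}$ shifts frequencies by $\pm ih$. This suggests the equation

$$
Q(\omega+ih)-2Q(\omega)+Q(\omega-ih)+4\chi_0V(\omega)Q(\omega)=0. \tag{A7}
$$

We construct two solutions by Birkhoff's product method [8]. Put $\xi=\omega/(ih)$ and expand

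$$
w(\xi)=4\chi_0V(ih\xi)=4\sin^2\frac\theta2+\frac{w_1}{\xi}+\frac{w_2}{\xi^2}+\dots
$$

Our assumptions imply $0\le\theta<\pi$, and $w_1=0$ if $\theta=0$. The left-hand side of Eq. (A7) acts on powers as follows:

$$
\begin{aligned}
e^{\pm i\theta\xi}\xi^\rho&\mapsto e^{\pm i\theta\xi}\xi^{\rho-1}\big[w_1\pm2i\rho\sin\theta+O(1/\xi)\big]&&(\theta>0),\\
\xi^\rho&\mapsto \xi^{\rho-2}\big[\rho(\rho-1)+w_2+O(1/\xi)\big]&&(\theta=0).
\end{aligned}
$$

We choose $\rho$ to cancel the leading coefficient and solve order by order in $1/\xi$. This gives two formal solutions. As in the Frobenius method, one of them may contain a logarithm if $\theta=0$ and the exponents differ by an integer. Let $q_1$ and $q_2$ be these series truncated at a high order, and define

$$
Y(\xi)=\begin{pmatrix}q_1(\xi)&q_2(\xi)\\ q_1(\xi+1)&q_2(\xi+1)\end{pmatrix},\qquad
W(\xi)=\begin{pmatrix}2-w(\xi+1)&-1\\1&0\end{pmatrix}.
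$$

Exact solutions would obey $Y(\xi)=W(\xi)Y(\xi+1)$.

Write $Y=Z\Lambda$ with $\Lambda(\xi)=\mathrm{diag}(e^{i\theta\xi},e^{-i\theta\xi})$. The two exponents $\rho$ add up to $0$ for $\theta>0$ and to $1$ for $\theta=0$, so $\det Y$ tends to a nonzero constant. For large $\mathrm{Re}\,\xi$, both $Z$ and $Z^{-1}$ are bounded by a power of $|\xi|$ that does not depend on the truncation order. By truncating late enough we thus achieve

$$
W(\xi)Y(\xi+1)=Z(\xi)\big[1+R(\xi)\big]\Lambda(\xi),\qquad R=O(|\xi|^{-2}).
$$

Consequently,

$$
\lim_{n\to\infty}W(\xi)\cdots W(\xi+n-1)\,Y(\xi+n)
=Z(\xi)\prod_{n=0}^\infty\big[1+\Lambda(n)^{-1}R(\xi+n)\Lambda(n)\big]\,\Lambda(\xi). \tag{A8}
$$

Since $\Lambda(n)$ is unitary, the product converges and is uniformly bounded for large $\mathrm{Re}\,\xi$. The first row of the limit consists of two exact solutions $Q_1$ and $Q_2$. The determinant of the limit is a nonzero constant, because $\det W=1$. After rescaling we have, for some constants $C$ and $d$,

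$$
Q_1(\omega)Q_2(\omega+ih)-Q_2(\omega)Q_1(\omega+ih)=ih,\qquad
|Q_{1,2}|\le C(1+|\omega|)^d\,e^{\theta|\mathrm{Re}\,\omega|/h} \tag{A9}
$$

for large $\mathrm{Im}\,\omega$. If $V=O(\omega^{-4})$ one may simply take $q_1=1$ and $q_2=\omega$.

Equation (A7) continues the solutions downwards. Their only possible poles lie at $\omega_p-inh$ with $n\ge1$. The bound (A9) persists for large $|\mathrm{Re}\,\omega|$ in every horizontal strip.

### A.3 Transfer matrix

Define the symmetric kernel

$$
K(\omega,\bar\omega)=\pi g\,\frac{Q_1(\bar\omega)Q_2(\omega)-Q_2(\bar\omega)Q_1(\omega)}{\sinh[\pi T(\omega-\bar\omega)/2]},\qquad K_{lj}=K(\omega_l,\omega_j), \tag{A10}
$$

with the diagonal given by the limit. Kernels of this integrable type [9], combined with an equation like (A7), occur in the bound-state problem of the 't Hooft model [10]. Here we show that $K$ solves a scattering problem.

We assume that no two roots differ by a nonzero integer multiple of $ih$. For given $\omega'$ this excludes only a discrete set of durations $T$, and none if all roots are real. The coefficients of the system (A4) are power series in $e^{-h|\tau|}$ for large $|\tau|$. At each end there is therefore a basis of solutions of the form $e^{-i\omega_p\tau}$ times a power series in $e^{-h|\tau|}$ that starts with the $p$-th unit vector. We denote the coefficients of a solution in these bases by $b_p^\mp$ for $\tau\to\mp\infty$.

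Fix any root $\omega_j$ and write $K(\omega)=K(\omega,\omega_j)$. Choose a contour $\mathcal C$ from $-\infty$ to $+\infty$, horizontal far out, that passes above all $\omega_p-inh$ with $n\ge0$ and below all $\omega_j+inh$ with $n\ge1$. Put

$$
P=\int_{\mathcal C}K(\omega)\,e^{-i\omega\tau}\frac{d\omega}{2\pi},\qquad
\psi_l=\delta_{lj}e^{-i\omega_j\tau}+\int_{\mathcal C}\frac{r_lK(\omega)}{\omega-\omega_l}\,e^{-i\omega\tau}\frac{d\omega}{2\pi}. \tag{A11}
$$

The integrals converge exponentially, because $\theta<\pi$. The first equation of (A4) holds by construction, and we use the second to define $E$. It remains to verify $P=\chi E$.

The function $e^{\pm h\tau}P$ is the integral of $K(\omega\mp ih)e^{-i\omega\tau}/2\pi$ along $\mathcal C\pm ih$. On moving these contours back to $\mathcal C$ we cross only one pole, that of $K(\omega+ih)$ at $\omega_j$. By Eq. (A9) its residue is $-igh^2=-4i\chi_0$. The hyperbolic sine changes sign under $\omega\to\omega\pm ih$, so Eq. (A7) gives $K(\omega+ih)+2K(\omega)+K(\omega-ih)=4\chi_0VK$. Hence

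$$
(e^{h\tau}+2+e^{-h\tau})P=4\chi_0\Big[e^{-i\omega_j\tau}+\int_{\mathcal C}VKe^{-i\omega\tau}\frac{d\omega}{2\pi}\Big]=4\chi_0E,
$$

as required.

For $\tau\to-\infty$ we push $\mathcal C$ upwards and meet only the poles $\omega_j+inh$. Thus $b_l^-=\delta_{lj}$. For $\tau\to+\infty$ we push $\mathcal C$ downwards. The pole at $\omega_l$ contributes $-ir_lK_{lj}e^{-i\omega_l\tau}$ to $\psi_l$. All other poles lie at $\omega_p-inh$ with $n\ge1$ and produce the higher terms of the power series. By superposition, every solution obeys

$$
b_l^+=b_l^--ir_l\sum_pK_{lp}\,b_p^-. \tag{A12}
$$

### A.4 Scattering matrix

A bounded solution with the single incident wave $j$ has $b_p^-=\delta_{pj}$ for forward roots and $b_p^+=\delta_{pj}$ for backward roots. According to Eq. (A12), this means $b_p^-=\delta_{pj}+x_p$, where $x_p$ vanishes outside $\mathcal B$ and

$$
\sum_{q\in\mathcal B}H_{pq}x_q=-K_{pj}\quad(p\in\mathcal B),\qquad H_{pq}=K_{pq}+\frac{i\delta_{pq}}{r_p}.
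$$

The scattering problem has a unique solution precisely when the matrix $H$ on $\mathcal B$ is invertible. Since $M_{lj}=\sum_pK_{lp}b_p^-$, we obtain

$$
\boxed{\;M_{lj}=K_{lj}-\sum_{p,q\in\mathcal B}K_{lp}\,(H^{-1})_{pq}\,K_{qj}\;} \tag{A13}
$$

Equations (A6), (A10) and (A13) give the exact Hawking spectrum of the soliton. We have made no expansion in the height of the pulse, its duration or the dispersion. However many branches the dispersion relation has, all amplitudes are determined by two functions, evaluated at the roots. If $V$ is dropped from Eq. (A7), then $Q_1=1$ and $Q_2=\omega$, and $K$ reduces to the Fourier transform of $\chi$. This is the first-order amplitude.

### A.5 Long solitons

The height of a fundamental soliton is proportional to $T^{-2}$, so $g$ is a constant of the fiber [1]. We now let $T\to\infty$ at fixed $g$. Although $\chi_0$ tends to zero, first-order theory does not become correct. The reason is the pole of $\chi$ in the complex plane, a mechanism known from above-barrier reflection [11] and from the radiation tails of solitary waves [12].

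The scattering solution obeys

$$
\begin{aligned}
E&=e^{-i\omega_j\tau}+V_\infty\chi E+G*(\chi E),\\
G(\tau)&=-i\Theta(\tau)\sum_{p\notin\mathcal B}r_pe^{-i\omega_p\tau}+i\Theta(-\tau)\sum_{p\in\mathcal B}r_pe^{-i\omega_p\tau},
\end{aligned} \tag{A14}
$$

where $\Theta$ is the step function and the star denotes convolution. Note that $|G|\le r\equiv\sum_p|r_p|$.

Put $\tau=s+i\pi T/2$ and let $L_\sigma$ be the line $\mathrm{Im}\,s=-\sigma$, with $0<\sigma\le\pi T/2$. The largest $\sigma$ corresponds to real $\tau$. From $|\sinh(x+iy)|^2=\sinh^2x+\sin^2y$ we get

$$
\chi=-\frac{g}{T^2\sinh^2(s/T)},\qquad|\chi|\le\frac{\pi^2g}{4|s|^2}. \tag{A15}
$$

Acting on bounded functions on $L_\sigma$, the operator in Eq. (A14) thus has norm at most $(\pi^2g/4)(V_\infty/\sigma^2+\pi r/\sigma)$. This is below $1/2$ for all $\sigma\ge\sigma_0$, with $\sigma_0$ independent of $T$. The Born series then converges on all these lines.

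Each term of the series for $M_{lj}$ is a multiple integral in which $G$ depends only on differences of the integration variables. We hold these differences fixed and shift all variables together, using Cauchy's theorem. This gives

$$
M_{lj}=e^{-\pi T(\omega_l-\omega_j)/2}\int_{L_{\sigma_0}}e^{i\omega_ls}\chi E\,ds, \tag{A16}
$$

where $E$ now solves Eq. (A14) on $L_{\sigma_0}$ with the incident wave $e^{-i\omega_js}$. Since $\chi$ is even, reversing the order and the signs of the integration variables shows that $M_{lj}=M_{jl}$. We may therefore take $\omega_l>\omega_j$.

On $L_{\sigma_0}$ we have $|\chi+g/s^2|\le C/(T^2+|s|^2)$. Replacing $\chi$ by $-g/s^2$ hence changes the integral (A16) by $O(1/T)$. After this replacement, define $\varphi$ by

$$
2\pi g\,\varphi(\omega)=\int_{L_{\sigma_0}}Pe^{i\omega s}ds.
$$

The function $\varphi$ is $O(e^{\sigma_0\omega})$, and it is Hölder continuous because $P=O(|s|^{-2})$. The Fourier transform of $s^2P=-gE$ reads

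$$
\partial_\omega^2\varphi=gV\varphi+\delta(\omega-\omega_j). \tag{A17}
$$

Here the real forward poles of $V$ are displaced infinitesimally downwards and the backward poles upwards.

Far to the left, $\varphi(\omega)=g\int_{-\infty}^\omega(\omega-\omega_1)V(\omega_1)\varphi(\omega_1)\,d\omega_1$. This is a contraction for the weight $e^{\sigma_0\omega}$, because $gV_\infty<\sigma_0^2$. So $\varphi$ vanishes there.

Near a real pole $\omega_p$ the homogeneous equation has two solutions. One is analytic and vanishes at $\omega_p$. The other tends to $1$ and contains $(\omega-\omega_p)\ln(\omega-\omega_p)$. Continuing them past the pole on the prescribed side solves the equation in the sense of distributions. The continuation is unique. Indeed, a continuous solution that vanishes to the left of $\omega_p$ is a multiple of the analytic solution on the right, and its kink produces a delta function at $\omega_p$. Equation (A17) contains one only for $p=j$.

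Consequently, $\varphi=0$ below $\omega_j$ and $\varphi=\varphi_j$ above it. Here $\varphi_j$ solves $\partial_\omega^2\varphi_j=gV\varphi_j$, vanishes at $\omega_j$ with unit slope, and is continued along the real axis, above the forward and below the backward poles. We arrive at

$$
\boxed{\;|S_{lj}|^2=4\pi^2g^2|r_jr_l|\;\big|\varphi_j(\omega_l)+O(1/T)\big|^2\;e^{-\pi T(\omega_l-\omega_j)}\;} \tag{A18}
$$

The error, and also $\varphi_j(\omega_l)$, are uniformly bounded as long as $r$ and $\omega_l-\omega_j$ are.

The exponential agrees with first-order theory [5,6]. The prefactor in general does not: first-order theory puts $\omega_l-\omega_j$ in place of $\varphi_j(\omega_l)$. The ratio of these two numbers does not depend on $T$, so it cannot be brought to unity by using a weaker soliton.

### A.6 Group-velocity horizon

At a group-velocity horizon two roots merge, their residues diverge, and Eq. (A18) fails. Suppose they merge at $\omega_m>0$ for $\omega'=\omega_m'$, while the other roots remain simple. For normal group-velocity dispersion, $V\simeq-a/(\omega-\omega_m)^2$ there, with $a>0$. On the side of $\omega_m'$ where the two roots are real,

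$$
\omega_\pm=\omega_c\pm\kappa,\qquad r_\pm=\mp\frac a{2\kappa}+b+O(\kappa) \tag{A19}
$$

with constant $b$. The differences $\omega'-\omega_m'$ and $\omega_c-\omega_m$ are $O(\kappa^2)$, as are the changes in the other roots and residues. The wave $\omega_+$ is forward and $\omega_-$ is backward. We put

$$
\kappa=\frac kT,\qquad\lambda=ag,\qquad\mu=\sqrt{\tfrac14-\lambda},\qquad\gamma=\mathrm{Re}\,\mu<\tfrac12. \tag{A20}
$$

We assume $\lambda\neq1/4$ and keep $k$ in a compact subset of $(0,\infty)$. Rays are turned back by the pulse for $k^2<\lambda$. The incident wave is any other real root with $\omega_j<\omega_m$. We write $\Omega=\omega_c-\omega_j$ and strip the carrier $e^{-i\omega_c\tau}$ from all fields.

Consider first an auxiliary problem in which $\omega_-$ is counted as forward. Its Green function is $a\Theta(\tau)\sin(\kappa\tau)/\kappa+G_1$. By Eq. (A19), $G_1$ is uniformly bounded and differs from its limit for $T\to\infty$ by at most $C(1+|\tau|)/T$. The limit belongs to $V_1=V+a/(\omega-\omega_m)^2$, taken at $\omega_m'$. We split the field as $E=\Psi+E_1$, where

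$$
E_1=e^{i\Omega\tau}+V_\infty P+G_1*P,\qquad(\partial_\tau^2+\kappa^2-a\chi)\Psi=a\chi E_1, \tag{A21}
$$

and $\Psi$ vanishes at $-\infty$. The operator acting on $\Psi$ describes the Pöschl–Teller barrier that governs frequency shifting [13]. Near the pole $s=0$ its null solutions are

$$
e_\nu(s)=s^{1/2+\nu}\big[1+O(s^2/T^2)\big],\qquad\nu=\pm\mu,\qquad-\pi<\arg s<0 .
$$

Each $e_\nu$ is $T^{1/2+\nu}$ times a function of $s/T$. That function is bounded in the strip $-\pi T/2\le\mathrm{Im}\,s<0$, because $k$ is real and nonzero. Hence $|e_\nu|\le C|s|^{1/2+\mathrm{Re}\,\nu}$ throughout the strip. Variation of constants gives $P=\mathcal TE_1$, with

$$
\mathcal TE_1=\chi E_1+\frac{a\chi}{2\mu}\int_{-\infty}^s\big[e_\mu(s)e_{-\mu}(s')-e_{-\mu}(s)e_\mu(s')\big]\chi(s')E_1(s')\,ds'. \tag{A22}
$$

On $L_\sigma$ we use the norm $\|E\|_\delta=\sup|E(s)|\,(\sigma/|s|)^\delta$, where $0\le\delta<\frac12-\gamma$. We insert the bounds on $\chi$ and $e_\nu$ and extend the integral over the whole line. This yields

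$$
|\mathcal TE(s)|\le C\,\|E\|_\delta\;|s|^{-2}\,(|s|/\sigma)^{1/2+\gamma}, \tag{A23}
$$

with $C$ independent of $T$ and $\sigma$. The right-hand side has an integral of order $1/\sigma$ and a maximum of order $1/\sigma^2$. So $(V_\infty+G_1*)\mathcal T$ is a contraction for all $\sigma$ above some $T$-independent $\sigma_0$, which we choose with $\sigma_0^2>gV_\infty$.

Let $E_1$ now be the solution on $L_\sigma$ with the incident wave $e^{i\Omega s}$, and define

$$
X_\nu=\int_{L_\sigma}e_{-\nu}\,\chi E_1\,ds. \tag{A24}
$$

The term-by-term shift of Sec. A.5 shows that $X_\nu$ is the same for all $\sigma$ between $\sigma_0$ and $\pi T/2$.

We take the limit $T\to\infty$ at $\sigma=\sigma_0$, with $\delta>0$. The functions $\chi$, $e_\nu$ and $e^{i\Omega s}$ differ from their limits by at most their bounds times $C(|s|/T)^\delta$. Likewise, $G_1(s-s')$ differs from its limit by at most $C(|s||s'|/T)^\delta$. The limiting $E_1$ is bounded, by Eq. (A23) for $\delta=0$. The extra powers leave all integrals convergent, since $\gamma+\delta<1/2$. The limiting $E_1$ thus solves the equation for finite $T$ up to a remainder of norm $O(T^{-\delta})$. By the contraction property, $E_1$ converges at this rate in $\|\cdot\|_\delta$, and so does $X_\nu$.

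To evaluate the limit, we define $\varphi$ from $P$ as before. It is Hölder continuous by Eq. (A23). In the limit, $s^2P=-g(\Psi+E_1)$ and $\partial_s^2\Psi=aP$. Hence $\varphi$ obeys Eq. (A17) for $\omega<\omega_m$, and equals $\Theta(\omega-\omega_j)\varphi_j$ there. The Fourier transform of $E_1$ is $2\pi[\delta(\omega-\omega_j)+gV_1\varphi]$.

Put $x=\omega_m-\omega$ and $\eta=x^{1/2+\nu}$. Hankel's integral gives

$$
-g\int_{L_\sigma}s^{-3/2-\nu}e^{ixs}ds=c_\nu\,\Theta(x)\,\eta,\qquad c_\nu=\frac{2\pi g\,e^{-i\pi(1-2\nu)/4}}{\Gamma(\frac32+\nu)}.
$$

We apply Parseval's formula, which is justified by damping $G_1$ with $e^{-\epsilon|\tau|}$ and letting $\epsilon\to0$. Using Eq. (A17) and $\partial_\omega^2\eta=-\lambda\eta/x^2$, we get

$$
\lim_{T\to\infty}\frac{X_\nu}{c_\nu}=\int_{-\infty}^{\omega_m}\eta\,\big[\delta(\omega-\omega_j)+gV_1\varphi\big]d\omega
=\lim_{x\to0}\big(\eta\,\partial_\omega\varphi_j-\varphi_j\,\partial_\omega\eta\big).
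$$

Now let $y_\nu$ be the Frobenius solution

$$
\partial_\omega^2y_\nu=gVy_\nu,\qquad y_\nu=(\omega_m-\omega)^{1/2+\nu}\big[1+O(\omega_m-\omega)\big], \tag{A25}
$$

for $V$ at $\omega_m'$, continued to $\omega_j$ along the path of Sec. A.5. Replacing $\eta$ by $y_\nu$ in the last limit causes an error $O(x^{1-2\gamma})$, which vanishes. The result is the Wronskian of $y_\nu$ and $\varphi_j$. It is constant, and we evaluate it at $\omega_j$. Therefore

$$
X_\nu=c_\nu\big[y_\nu(\omega_j)+O(T^{-\delta})\big]. \tag{A26}
$$

### A.7 Hawking radiation

Let $f_\pm(\tau)$ be the null solutions of the barrier operator that approach $e^{\pm i\kappa\tau}$ at $+\infty$. We denote the amplitudes (A5) of the auxiliary problem by $\tilde M$. Green's identity applied to Eq. (A21) gives

$$
\tilde M_{\pm j}=e^{-\pi T\Omega/2}\int_{L_{\pi T/2}}f_\pm\,\chi E_1\,ds, \tag{A27}
$$

where the exponential converts $e^{i\Omega s}$ into $e^{i\Omega\tau}$.

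In the physical problem no wave $\omega_-$ may be present at $+\infty$. We cancel it by adding the auxiliary solution with the incident wave $\omega_-$, and obtain

$$
M_{-j}=\frac{\tilde M_{-j}}D,\qquad M_{+j}=\tilde M_{+j}+\frac BD\tilde M_{-j},\qquad D=1-ir_-\tilde M_{--},\quad B=ir_-\tilde M_{+-}. \tag{A28}
$$

The added solution has $P=\chi f_-(-\tau)+\mathcal TE_1'$ with $E_1'=V_\infty P+G_1*P$. On the real axis the integral of $|\chi f_-(-\tau)|$ is $O(1/T)$. By Eq. (A23) with $\sigma=\pi T/2$, we have $E_1'=O(1/T)$, and $\mathcal TE_1'$ contributes only $O(T^{-2})$ to $\tilde M_{\pm-}$. Up to errors $O(1/T)$, the numbers $D$ and $B$ are thus the coefficients $D_0$ and $B_0$ of the barrier alone [14],

$$
f_-(-\tau)=D_0f_+(\tau)+B_0f_-(\tau),\qquad D_0=\frac{\Gamma(ik)\,\Gamma(1+ik)}{\Gamma(\frac12+\mu+ik)\,\Gamma(\frac12-\mu+ik)}.
$$

So $M_{\pm j}$ is given by Eq. (A27) with $f_-(\mp\tau)/D_0$ in place of $f_\pm$, up to errors $O(1/T)$ in the coefficients of $f_+$ and $f_-$.

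For $s>0$ we have explicitly

$$
f_-=e^{\pi k/2}e^{-iks/T}\big(1-e^{-2s/T}\big)^{1/2-\mu}\,{}_2F_1\big(\tfrac12-\mu,\tfrac12-\mu+ik;1+ik;e^{-2s/T}\big).
$$

Gauss's connection formula and the duplication formula for $\Gamma$ [15] turn this into

$$
\frac{f_-(\tau)}{D_0}=\frac{e^{\pi k/2}}{\sqrt\pi\,\Gamma(ik)}\sum_{\nu=\pm\mu}(2T)^{\nu-1/2}\,\Gamma(\nu)\,\Gamma(\tfrac12-\nu+ik)\,e_{-\nu}(s). \tag{A29}
$$

The barrier equation is even in $s$, and $f_-(-\tau)$ approaches $e^{-\pi k/2}e^{iks/T}$ for $s\to-\infty$. Its expansion is therefore (A29) with $e^{-\pi k/2}$ in front and $s$ replaced by $e^{i\pi}s$. The replacement multiplies each term by $e^{i\pi(1/2-\nu)}$. The coefficients of $e_{-\nu}$ in both $f_\pm$ are $O(T^{\mathrm{Re}\,\nu-1/2})$, so the errors $O(1/T)$ can be absorbed in those of Eq. (A26).

We insert Eq. (A26), use $|\Gamma(ik)|^{-2}=k\sinh(\pi k)/\pi$, and multiply by $|r_jr_\pm|$. For every $\delta<\frac12-\mathrm{Re}\,\mu$ we obtain

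$$
\boxed{\begin{aligned}
|S_{\pm j}|^2={}&\lambda g|r_j|\,\sinh(\pi k)\,e^{-\pi T(\omega_\pm-\omega_j)}\\
&\times\Bigg|\sum_{\nu=\pm\mu}(2T)^\nu e^{\mp i\pi\nu/2}\,\frac{\Gamma(\nu)\,\Gamma(\frac12-\nu+ik)}{\Gamma(\frac32+\nu)}\big[y_\nu(\omega_j)+O(T^{-\delta})\big]\Bigg|^2 .
\end{aligned}} \tag{A30}
$$

For negative $\omega_j$ this is the Hawking spectrum at the group-velocity horizon, tunneling through the pulse included. We do not claim that the error exponent is optimal. As a check, put formally $\mu=1/2$, $y_{1/2}=\Omega$ and $y_{-1/2}=1$ in the sum. The two terms then combine to a multiple of $\Omega\pm\kappa$ and reproduce the first-order result exactly.

Equation (A30) has three consequences. First, for $\lambda<1/4$ and $y_\mu(\omega_j)\ne0$ the term $\nu=\mu$ dominates, and

$$
|S_{\pm j}|^2\propto T^{2\mu}\,\sinh(\pi k)\,\big|\Gamma(\tfrac12-\mu+ik)\big|^2\,e^{-\pi T(\omega_\pm-\omega_j)}. \tag{A31}
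$$

First-order theory has $T/k$ in front of the exponential. It overestimates the emission by a factor proportional to $T^{1-2\mu}$, which grows without bound as the soliton becomes weaker. Its divergence at $k=0$ is absent from Eq. (A31).

Second, in the same regime the blue and the red wave appear in the limiting ratio $e^{-\pi T(\omega_+-\omega_-)}$. This is a Boltzmann factor for the laboratory frequencies, with the temperature $\hbar/(\pi k_BT)$. It is fixed by the pulse duration, whatever the slope of the pulse at the horizon.

Third, for $\lambda>1/4$ the exponent $\mu$ is imaginary and the two terms interfere. The leading prefactor then has no power of $T$. It is periodic in $\ln T$, with period $\pi/|\mu|$.

## B Fibers

In this section we apply the theory to specific cases. We compare it with the Planck law at the phase-velocity horizon, estimate $\mu$ from published fiber data, and evaluate the spectrum completely for cubic dispersion.

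### B.1 Phase-velocity horizon

The Planck law of Ref. [1] concerns the two ultraviolet waves near $\pm\omega_z$, where $n_0(\omega_z)=c/u$. Let the phase-velocity horizon lie at $\tau_h$, and write $\delta n=\chi/(2n_0)$. Then $\omega'\simeq(u/c)\,\delta n(\tau_h)\,\omega_z$, and the temperature parameter of Ref. [1] is $\alpha'=(u/c)|\partial_\tau\delta n|$ at $\tau_h$. Applied to a soliton, the linear-profile law gives the Boltzmann factor

$$
e^{-2\pi\omega'/\alpha'}\simeq\exp\big[-\pi T\omega_z\coth|\tau_h/T|\big]. \tag{B1}
$$

Such horizons exist only for $\omega'=O(T^{-2})$. Assume that $n_0(0)\neq c/u$ and that the poles of $V$ at $\omega'=0$ are simple. For small $\omega'$ two further poles appear near zero, with residues $O(\omega')$. The sum $r$ stays bounded, so Eq. (A18) holds uniformly. For the ultraviolet pair it gives

$$
|S|^2=O\big(e^{-2\pi T\omega_z}\big). \tag{B2}
$$

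The position of the horizon has dropped out of the exponent. For $|\tau_h|>T\,\mathrm{artanh}(1/2)$, Eq. (B1) overestimates the production of these pairs by an exponentially large factor. The linear profile thus cannot be used for long solitons. This conclusion does not extend to the optical shocks also proposed in Ref. [1], which we have not treated.

### B.2 Dispersion

Let $\beta=n_0\omega/c$ and $\beta_2=\partial_\omega^2\beta$. Expanding Eq. (A2) at the double root gives $a=\omega_m/[c\,n_0\beta_2(\omega_m)]$. A fundamental soliton with carrier frequency $\omega_0$ has $g=2\varrho\,n_0c|\beta_2(\omega_0)|/\omega_0$, where $\varrho=2$ for a co-polarized and $\varrho=2/3$ for a cross-polarized probe [1]. If we neglect the difference between the two phase indices,

$$
\lambda=2\varrho\,\frac{\omega_m}{\omega_0}\,\frac{|\beta_2(\omega_0)|}{\beta_2(\omega_m)}. \tag{B3}
$$

For the fiber of Ref. [1], the two wavelengths are about 803 nm and 1494 nm, and the values of $\beta_2$ are $-12$ and $210\ \mathrm{ps^2/km}$. A co-polarized probe then has $\lambda\approx0.12$ and $2\mu\approx0.71$, where first-order theory has the exponent 1. A dispersion ratio slightly more than twice as large would reach the log-periodic regime.

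For the 70-fs pulses of that experiment $\pi T\omega_m$ alone exceeds 150, so their spontaneous emission in this channel is negligible. For solitons too short for the asymptotic formulas, Eq. (A13) still applies.

### B.3 Calculation of spectra

The remaining constants $y_\nu(\omega_j)$ can be found in closed form for the unidirectional wave equation [6] with odd cubic $\beta(\omega)$. We treat $n_0$ as constant in the coupling, so that

$$
V=\frac{u\omega}{2n_0c\,[\omega-u\beta(\omega)-\omega']}.
$$

This function satisfies the assumptions of Sec. A.1. At the horizon it becomes

$$
V=-\frac{3a\,\omega}{(\omega-\omega_m)^2(\omega+2\omega_m)}. \tag{B4}
$$

The only negative root is $\omega_j=-2\omega_m$. Hence $\Omega=3\omega_m$ and $g|r_j|=2\lambda/\Omega$.

Put $v=(\omega_m-\omega)/\Omega$ and $y_\nu=(\Omega v)^{1/2+\nu}F(v)$. Equation (A25) becomes

$$
v(1-v)\,\partial_v^2F+(1+2\nu)(1-v)\,\partial_vF-2\lambda F=0.
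$$

So $F={}_2F_1(\nu+\rho,\nu-\rho;1+2\nu;v)$ with $\rho=\sqrt{1/4-3\lambda}$. We evaluate $F$ at $v=1$ by Gauss's sum [15] and obtain from Eqs. (A6) and (A30)

$$
\begin{aligned}
N_\pm={}&2\lambda^2\sinh(\pi k)\,e^{-\pi\Omega T\mp\pi k}\\
&\times\Bigg|\sum_{\nu=\pm\mu}(2\Omega T)^\nu e^{\mp i\pi\nu/2}\bigg[\frac{\Gamma(\nu)\,\Gamma(1+2\nu)\,\Gamma(\frac12-\nu+ik)}{\Gamma(\frac32+\nu)\,\Gamma(1+\nu+\rho)\,\Gamma(1+\nu-\rho)}+O(T^{-\delta})\bigg]\Bigg|^2 .
\end{aligned} \tag{B5}
$$

The coefficient with $\nu=\mu$ is nonzero for all $0<\lambda<1/4$, and both coefficients are nonzero for $\lambda>1/4$. The anomalous power law and the log-periodic oscillations therefore both occur.

In conclusion, the scattering of light by a soliton with both of its horizons is determined exactly by two solutions of one difference equation. For long solitons the Hawking radiation has the exponential tail predicted by first-order theory. Its strength, however, depends on all orders of the Kerr effect, and at the group-velocity horizon it follows a scaling law set by the dispersion of the fiber.

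## References

[1] T. G. Philbin, C. Kuklewicz, S. Robertson, S. Hill, F. König and U. Leonhardt, Science **319**, 1367 (2008); appendices in arXiv:0711.4797.

[2] U. Leonhardt and S. Robertson, New J. Phys. **14**, 053003 (2012); A. Coutant, R. Parentani and S. Finazzi, Phys. Rev. D **85**, 024021 (2012); M. F. Linder, R. Schützhold and W. G. Unruh, arXiv:1511.03900.

[3] T. G. Philbin, arXiv:1607.03743; S. Trevisan, F. Belgiorno and S. L. Cacciatori, arXiv:2406.04181.

[4] D. Bermudez and U. Leonhardt, Phys. Rev. A **93**, 053820 (2016).

[5] S. Trevisan, F. Belgiorno and S. L. Cacciatori, arXiv:2301.11067.

[6] L. M. Procopio, R. Aguero-Santacruz, D. Bermudez and U. Leonhardt, Nature **655**, 336 (2026); arXiv:2607.01118.

[7] A. J. Brady, arXiv:2512.24344.

[8] G. D. Birkhoff, Trans. Amer. Math. Soc. **12**, 243 (1911).

[9] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B **4**, 1003 (1990).

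[10] V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, J. Phys. A **42**, 304012 (2009); P. Betzios, arXiv:2610.37667.

[11] V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **13**, 1207 (1961).

[12] P. K. A. Wai, H. H. Chen and Y. C. Lee, Phys. Rev. A **41**, 426 (1990); T. R. Akylas and T.-S. Yang, Stud. Appl. Math. **94**, 1 (1995).

[13] A. Choudhary and F. König, Opt. Express **20**, 5538 (2012).

[14] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics* (Pergamon, Oxford, 1977), §25.

[15] *NIST Digital Library of Mathematical Functions*, §§5.5, 15.4 and 15.10.
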